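\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Int}{\kw{int}}
\newcommand{\Bool}{\kw{bool}}
\newcommand{\Name}{\kw{name}}
\newcommand{\New}{\kw{new}}
\newcommand{\io}{\kw{io}}
\newcommand{\probe}{\kw{probe}}
\newcommand{\fun}[1]{\kw{fun}\,#1.\,}
\newcommand{\letin}[2]{\kw{let}\ #1\Leftarrow #2\ \kw{in}\ }
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tst}{\sqsubseteq}
\newcommand{\lr}{\preceq}
\newcommand{\scr}{\trianglelefteq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bind}{\mathbin{\star}}
\newcommand{\swap}{\mathrm{swap}}
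\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\nw}{\mathsf{new}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Partial Bijections Suffice:\\ Complete Logical Relations for Name Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to prove two name-generating programs equivalent is the logical relation of Pitts and Stark. One matches the names they reveal by a partial bijection, and checks that related arguments give related results. For the $\nu$-calculus this method is complete at first order and incomplete at second order. Complete methods have relied on biorthogonality, games or bisimulations.

We show that the incompleteness disappears when programs can perform input and output. For a call-by-value language with fresh names, recursion, and one operation that writes and reads an integer, the Pitts--Stark relation coincides with the contextual preorder \emph{at every type}. It is also transitive, and related values have a least witnessing bijection. If operations may carry names too, and the observer may answer them more than once, then the corresponding direct-style parametric model over domains is \emph{fully abstract at every type}, and equivalence of finitary programs is decidable.
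\end{abstract}

\section*{Introduction}

A program that generates names may reveal some and keep others to itself. The simplest equivalence that depends on this is
\[
(\letin{n}{\New}\fun{x}x=n)\;=\;(\fun{x}\kw{false}).
\tag{Priv}
\]
Pitts and Stark \cite{PS93} prove such equations with a Kripke logical relation whose worlds are finite partial bijections, or \emph{spans}. Linked names are public and the others are private. They showed that the relation is complete at first-order types of the $\nu$-calculus, and that it cannot prove the valid second-order equation
\[
(\letin{m}{\New}\letin{n}{\New}\fun{f}f\,m=f\,n)\;=\;(\fun{f}\kw{true}).
\tag{Sym}
\]
Stark's parametric functors \cite{Sta94} turn the relation into a denotational model. Benton, Hofmann and Nigam \cite{BHN18} extend that model to recursion, in direct style, by making spans part of explicit proofs of equality. They validate (Priv), but prove no completeness theorem.

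First order has remained the limit for methods of this kind. Monadic reformulations of the relation, and their completeness at first order, are studied in \cite{ZN03,LNZ06}. The probabilistic model of \cite{SSSW21} is fully abstract at first order. Completeness at all types has been obtained by other means: biorthogonality, which quantifies over continuations \cite{PS98,DNB12}; lax relations, which are not determined by induction on types \cite{GLNZ04}; quotients of game models \cite{AGM04}; and bisimulations \cite{BK08,Tze12,JM21}. It is natural to conclude that a finite bijection is too poor an invariant for higher-order functions.

We show that it is rich enough, provided contexts can communicate with the outside world. Our two main results are as follows.
\begin{itemize}
\item Add to the language of \cite{BHN18} one operation $\io$, which writes an integer and reads a reply. Then the Pitts--Stark relation is sound and complete at all types (Theorem~\ref{thm:complete}). Its worlds are still spans, and no closure operation is applied to it.
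\item Allow operations to carry names, and let the observer resume them repeatedly, as an effect handler can. Then the parametric model over nominal domains is fully abstract at all types (Theorem~\ref{thm:fa}), although its function spaces are not restricted to definable elements.
\end{itemize}
Both results follow Plotkin \cite{Plo77} and Cartwright, Curien and Felleisen \cite{CCF94} in finding the observations for which a given semantics is exact. They do not characterise equivalence under effect-free contexts, where the first is false (Example~\ref{ex:pure}). For effect-free programs, they characterise the equivalences that survive when those programs are used in an interactive one.

The closest earlier result is due to Hirschkoff, Jaber and Prebet \cite{HJP23}. They decide equivalence of recursion-free name-generating programs under contexts with control and higher-order references. Such contexts can remember every name they see, and our second theorem is a denotational counterpart of that situation. The contexts in our first theorem can neither store nor print a name. A name passed to a callback may be lost when the callback returns, so there need be no bijection between the names seen in two equivalent runs (Example~\ref{ex:twice}). The proof instead uses input to interrupt a run while the context still holds the name.

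Section~\ref{sec:lang} gives the language and Section~\ref{sec:lr} the logical relation. Section~\ref{sec:disc} describes by tests what it means to keep a name private. Section~\ref{sec:complete} proves completeness, and Section~\ref{sec:model} treats the denotational model.

\section{Syntax and Semantics}\label{sec:lang}

The language is simply typed and call-by-value:
\begin{align*}
\gamma &:= \Int\mid\Bool\mid\Name \qquad\qquad \sigma,\tau := \gamma\mid\sigma\to\tau\\
v &:= x\mid \kw{true}\mid\kw{false}\mid i\mid a\mid \kw{rec}\ f\,x=e\\
e &:= v\mid\New\mid\letin{x}{e}e'\mid v\,v'\mid\ite{v}{e}{e'}\mid v+v'\mid v=v'\mid\io\ v
\end{align*}
Equality is available at $\Int$ and $\Name$, and $\io\ v:\Int$ when $v:\Int$. The other typing rules are the usual ones. We count addition and equality as computations, so closed ground values are constants. Name constants $a$ come from an infinite set $\mathbb A$ and arise only at run time: programs and contexts are \emph{name-free}. We write $\fun{x}e$ for a non-recursive function and $\Omega$ for a silent loop. Sequencing and nested computations abbreviate $\kw{let}$s.

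A \emph{world} $w$ is a finite set of names. A configuration is a pair $(w,e)$ with $e$ closed and its names in $w$. Reduction takes place in evaluation contexts $E:=[\,]\mid\letin{x}{E}e$, by the usual silent rules together with
\[
(w,E[\New])\to(w\cup\{a\},E[a])\quad(a\notin w),\qquad
(w,E[\io\ n])\xrightarrow{(n,m)}(w,E[m]).
\]
We call $n$ the \emph{output} and $m$ the \emph{reply}. A \emph{run} is a finite reduction sequence, and its \emph{trace} is its sequence of labels. Once the replies are fixed, reduction is deterministic up to the choice of fresh names. The set $\Tr(e)$ of traces of $e$ does not depend on $w$ and is invariant under renaming. We write $(w,e)\Downarrow_t(B)\,v$ if some run with trace $t$ ends in $(w\uplus B,v)$.

\begin{defi}
For programs $\Gamma\vdash e,e':\tau$, put $e\lesssim e'$ if $\Tr(\mathcal C[e])\subseteq\Tr(\mathcal C[e'])$ for all closing contexts $\mathcal C$.
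\end{defi}

A context can report termination, or a boolean result, by a final $\io$. So this includes the usual observations. It is convenient to compare tuples of run-time values as well.

\begin{defi}
A \emph{test} is a name-free computation $C(\vec x)$. For tuples $X,X'$ of closed values with the same types, put $X\tst X'$ if $\Tr(C(X))\subseteq\Tr(C(X'))$ for all tests $C$.
\end{defi}

We use the following immediate facts freely. The relation $\tst$ is a preorder, invariant under renaming either side separately. It is preserved by dropping or reordering components, and by appending $V(X)$ and $V(X')$ for a name-free value $V(\vec x)$. It is preserved by appending a fresh name on each side, since a test can allocate one. If $X\tst X'$, corresponding integer and boolean components are equal, and the name components of $X$ and $X'$ satisfy the same equalities.

For $x_1,\dots,x_n\vdash e$, let $\hat e$ be the closed value $\fun{x_1}\cdots\fun{x_n}\fun{z}e$, where $z$ is a dummy boolean. Then $e\lesssim e'$ implies $\hat e\tst\hat e'$.

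\begin{lem}\label{lem:eval}
Let $X\tst X'$, with names in $w$ and $w'$ respectively, and let $C$ be a test. If $(w,C(X))\Downarrow_t(B)\,v$, then $(w',C(X'))\Downarrow_t(B')\,v'$ for some $B',v'$ with $(X,v)\tst(X',v')$.
\end{lem}
\begin{proof}
We know that $t\in\Tr(C(X'))$. Choose an integer $r$ different from the next output of $C(X')$ after $t$, if there is one. For any test $D$, consider
\[
\letin{y}{C(\vec x)}(\io\ r;\ D(\vec x,y)).
\]
On $X$ this has the trace $t\,(r,0)\,t_1$ for every $t_1\in\Tr(D(X,v))$, so it has these traces on $X'$. By the choice of $r$, the term $C(X')$ must return some $v'$ after $t$, and then $t_1\in\Tr(D(X',v'))$. By determinism, $v'$ does not depend on $D$.
\end{proof}

\section{Spans and the Logical Relation}\label{sec:lr}

A \emph{span} $S:w\leftrightarrow w'$ is a partial bijection between two worlds. The names of $w$ and $w'$ that it does not link are its left and right \emph{private} names. If $R:B\leftrightarrow B'$, with $B$ disjoint from $w$ and $B'$ from $w'$, then $S\oplus R:w\uplus B\leftrightarrow w'\uplus B'$ is the union. We write $S_1\geq S$ when $S_1$ has this form. Thus private names stay private in all extensions.

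The next definition is that of \cite{PS93}, stated as a preorder and with traces added to evaluation.

\begin{defi}\label{def:lr}
For $S:w\leftrightarrow w'$, relate closed terms with names in $w$ to closed terms with names in $w'$, by induction on types.
\begin{itemize}
\item At $\Int$ and $\Bool$, $v\lr_S v'$ iff $v=v'$. At $\Name$, $a\lr_S a'$ iff $(a,a')\in S$.
\item At function types, $f\lr_S f'$ iff $f\,v\lr^T_{S_1}f'\,v'$ whenever $S_1\geq S$ and $v\lr_{S_1}v'$.
\item For computations, $e\lr^T_S e'$ iff $\Tr(e)\subseteq\Tr(e')$ and, whenever $(w,e)\Downarrow_t(B)\,v$, there are $B'$, $v'$ and $R:B\leftrightarrow B'$ with $(w',e')\Downarrow_t(B')\,v'$ and $v\lr_{S\oplus R}v'$.
\end{itemize}
For open programs, $e\lr e'$ means that, for every $S$, substituting $\lr_S$-related values gives $\lr^T_S$-related computations.
\end{defi}

These relations are preserved by renaming and by extension of spans. They are unaffected by silent steps that allocate nothing.

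\begin{lem}[Fundamental lemma]\label{lem:fund}
The relation $\lr$ is preserved by all term constructors. Hence $e\lr e$ for every name-free $e$, and $e\lr e'$ implies $e\lesssim e'$.
\end{lem}
\begin{proof}
For $\New$, link the two fresh names. For equality of names, use that $S$ is a partial bijection. A trace of $\letin{x}{e_1}e_2$ is either a trace of $e_1$, or a trace after which $e_1$ returns some $v$ followed by a trace of $e_2[v/x]$. In the second case apply the hypothesis on $e_2$ at $S\oplus R$, and take the union of the two extensions. All other cases but recursion are immediate.

Let $F=(\kw{rec}\ f\,x=e)$ and $F'$ be closed instances of recursive functions with related bodies. Put $F_0=\fun{x}\Omega$ and $F_{k+1}=\fun{x}e[F_k/f]$. By induction, $F_k\lr_S F'$ for all $k$. Call $u_k$ a \emph{$k$-approximant} of $u$ if it arises by replacing some occurrences of $F$ in $u$ by terms $F_j$ with $j\geq k$. For $k>0$, a step of $u$ is matched by a step of $u_k$ with the same label and allocation, leading to a $(k-1)$-approximant.

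We claim that $u$ is related to $u'$ if, for every $k$, some $k$-approximant of $u$ is. This gives $F\lr_S F'$. The proof is by induction on types. Ground values equal their approximants, and for functions we apply both sides to related arguments. For computations, a run of $u$ of length $l$ is matched by $u_k$ whenever $k>l$, which gives trace inclusion. If the run returns $(B)\,v$, then $u_k$ returns $(B)\,v_k$ with $v_k$ a $(k-l)$-approximant of $v$. Fix the result $(B')\,v'$ of $u'$ after the same trace. There are finitely many spans $R:B\leftrightarrow B'$, so one of them relates $v_k$ to $v'$ for infinitely many $k$. The claim for values now applies.
\end{proof}

In particular, if $X\lr_S X'$ componentwise then $X\tst X'$. Replacing name constants by variables also shows that a value is related to each of its renamings, by the graph of that renaming.

\section{Disclosure of Names}\label{sec:disc}

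\subsection{Probes}

To speak about the names that a context gets hold of, we use an auxiliary construct $\probe\ v:\Name$, for $v:\Name$, with the rule
\[
(w,E[\probe\ a])\xrightarrow{\ a\ }(w,E[a]).
\]
A \emph{probing test} is a test that may contain probes. The values being compared never contain probes, and $\tst$ still refers to ordinary tests.

The \emph{shape} of a run is its sequence of labels with every name replaced by $\bullet$. Two runs \emph{match} if they have the same shape. Let $X,X'$ have names in $w,w'$. We call $(c,c')$ an \emph{observed pair} of $X,X'$ if, for some probing test $C$, these names occur at the same position in matching runs of $(w,C(X))$ and $(w',C(X'))$.

\begin{lem}[Interception]\label{lem:icpt}
Let $X\tst X'$. For every probing test $C$, each run of $C(X)$ is matched by a run of $C(X')$. Every observed pair $(c,c')$ satisfies $(X,c)\tst(X',c')$.
\end{lem}
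\begin{proof}
Fix a run of $C(X)$ with shape $s$. Execute $C(X')$, supplying the replies in $s$ for as long as its outputs and probes agree with $s$. Choose an integer $r$ that is not an output in $s$. If the execution reaches a first disagreeing event, and that event is an output, choose $r$ different from it too.

For a test $D(\vec x,y)$, let $C^D$ be the ordinary test obtained by replacing each $\probe\ v$ in $C$ by
\[
\ite{(\io\ r)=0}{v}{(D(\vec x,v);\ \Omega)}.
\]
While these new operations receive the reply $0$, the test $C^D$ behaves as $C$ does. Let $s^r$ be $s$ with each $\bullet$ replaced by $(r,0)$. It is a trace of $C^D(X)$, hence of $C^D(X')$. By the choice of $r$, a first disagreement of $C(X')$ with $s$ would be a disagreement of $C^D(X')$ with $s^r$. Nor can $C(X')$ return or loop before completing $s$. So it has a run of shape $s$.

Now let $c,c'$ be the names at the displayed position of $s=s_1\bullet s_2$. After the trace $s_1^r\,(r,1)$, the terms $C^D(X)$ and $C^D(X')$ are executing $D(X,c);\Omega$ and $D(X',c');\Omega$, up to the choice of fresh names. Trace inclusion and determinism give $\Tr(D(X,c))\subseteq\Tr(D(X',c'))$.
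\end{proof}

Input lets the observer choose which probe to interrupt. The test $D$ is therefore never run on the earlier names, on which it might diverge.

\subsection{Three descriptions of privacy}

Fix $S:w\leftrightarrow w'$, and list its linked pairs as tuples $\vec a,\vec a'$. A \emph{table} is a closed value
\[
\fun{x}\ite{x=c_1}{g_1}{\cdots\ \ite{x=c_k}{g_k}{g}},
\]
where the \emph{keys} $c_i$ are names, the $g_i$ are ground constants, and the \emph{default} $g$ is $x$ or $0$. A \emph{patch} for $S$ is a pair $(p,p')$ of tables, with names in $w$ and $w'$, that have the same default and only private keys. The \emph{monitor} of $S$ is the patch $(m,m')$ with default $0$ in which $m$ sends all left private names to $1$, and $m'$ sends all right private names to $2$.

\begin{lem}\label{lem:three}
Let $X,X'$ have names in $w,w'$, and suppose $(\vec a,X)\tst(\vec a',X')$. The following are equivalent.
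\begin{enumerate}
\item $(\vec a,m,X)\tst(\vec a',m',X')$.
\item Every observed pair $(c,c')$ of $(\vec a,X),(\vec a',X')$ with $c\in w$ or $c'\in w'$ belongs to $S$.
\item $(\vec a,\vec p,X)\tst(\vec a',\vec p\,',X')$ for every finite list of patches.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (3) implies (1). Assume (1). For an observed pair, Lemma~\ref{lem:icpt} gives $(\vec a,m,X,c)\tst(\vec a',m',X',c')$. So $m\,c$ and $m'\,c'$ return the same integer, which can only be $0$, and neither name is private. Also $c=a_i$ iff $c'=a_i'$. This proves (2).

Assume (2), and take a run of a test $C(\vec a,\vec p,X)$ with trace $t$. Form a probing test $C^\circ$ by replacing the variable for each table by $\fun{x}(\probe\ x;\ g)$, where $g$ is its default. Every run of $C^\circ(\vec a,X)$ is matched, so by (2) none probes a private name. By induction on the given run, $C^\circ(\vec a,X)$ follows it and every call of a table takes the default branch. The matching run of $C^\circ(\vec a',X')$ probes no private name either. It is therefore followed by a run of $C(\vec a',\vec p\,',X')$, which has trace $t$.
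\end{proof}

The last paragraph is an ``identical until bad'' argument, as used in cryptography \cite{BR06}.

\begin{defi}
Write $X\scr_S X'$ if $(\vec a,X)\tst(\vec a',X')$ and the conditions of Lemma~\ref{lem:three} hold.
\end{defi}

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $v\lr_S v'$ then $v\scr_S v'$. At ground types the converse holds.
\item If $X\scr_S X'$ and $S_1\geq S$, then $X\scr_{S_1}X'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No extension of $S$ links a private name of $S$, so $m\lr_S m'$. The fundamental lemma gives $(\vec a,m,v)\tst(\vec a',m',v')$. For the converse, integers and booleans related by $\tst$ are equal. Two names form an observed pair, since a test can probe them directly.

(2) Let $S_1=S\oplus R$, where $R$ links $\vec b$ to $\vec b'$. These names are fresh, so $(\vec a,\vec b,X)\tst(\vec a',\vec b',X')$. Let $(c,c')$ be an observed pair of these tuples. It is also one of $(\vec a,X),(\vec a',X')$, by a test that first allocates $\vec b$. So it lies in $S$ if $c\in w$ or $c'\in w'$. By Lemma~\ref{lem:icpt}, $c=b_i$ iff $c'=b_i'$. The private names of $R$ do not occur in the terms and cannot be allocated, so they are never probed.
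\end{proof}

\section{Completeness}\label{sec:complete}

We shall prove that $\scr_S$ and $\lr_S$ coincide. There are two difficulties. First, the arguments in Definition~\ref{def:lr} may mention the private names of the function, so no context can construct them. Second, the span $R$ must be chosen when a value is returned, and must serve for all later uses of that value.

\subsection{Sharing private names}

For the first difficulty, we give the argument its own copy of the private names, and then undo the copying with a type-directed wrapper. The wrapper has the form of a higher-order contract \cite{FF02}, and implements the name swapping of nominal sets \cite{Pit13}. For $p:\Name\to\Name$, define
\begin{gather*}
\swap_{\Name}(p,x)=p\,x,\qquad \swap_{\Int}(p,x)=\swap_{\Bool}(p,x)=x,\\
\swap_{\sigma\to\tau}(p,f)=\fun{x}\letin{y}{\swap_\sigma(p,x)}\letin{z}{f\,y}\swap_\tau(p,z).
\end{gather*}
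When $p$ is a table, $\swap(p,v)$ evaluates silently and without allocation, and we identify it with its value.

\begin{lem}\label{lem:swap}
Let $\pi$ be an involution of $w$, and let $p$ be the table with default $x$ that computes it, keyed by the names that $\pi$ moves. If $X$ and $v$ have names in $w$, then
\[
(X,\swap(p,\pi\cdot v))\tst(X,v)\tst(X,\swap(p,\pi\cdot v)).
\]
\end{lem}
\begin{proof}
For a span $S$ whose left world contains $w$, put $S^\pi=\{(\pi a,a')\mid(a,a')\in S\}$. Then $S^{\pi\pi}=S$ and $(S\oplus R)^\pi=S^\pi\oplus R$. We show by induction on types that
\[
u\lr_S u'\quad\text{implies}\quad\swap(p,u)\lr_{S^\pi}u'.
\]
Ground types are clear. At a function type, let $S_1\geq S^\pi$ and $x\lr_{S_1}x'$. By induction, $y=\swap(p,x)$ satisfies $y\lr_{S_1^\pi}x'$. Since $S_1^\pi\geq S$, we get $u\,y\lr^T_{S_1^\pi}u'\,x'$. If the results satisfy $z\lr_{S_1^\pi\oplus R}z'$, then induction gives $\swap(p,z)\lr_{S_1\oplus R}z'$, as required.

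Let $I$ be the identity span on $w$. The fundamental lemma gives $X\lr_I X$ and $\pi\cdot v\lr_{I^\pi}v$. Hence $\swap(p,\pi\cdot v)\lr_I v$, and the first inequality follows. For the second, make the same argument with $\pi$ acting on the right.
\end{proof}

\begin{lem}[Sharing]\label{lem:share}
If $X\scr_S X'$ and $v\scr_S v'$, then $(X,v)\scr_S(X',v')$.
\end{lem}
\begin{proof}
Let $A,A'$ be the sets of private names of $S:w\leftrightarrow w'$. Choose copies $B,B'$ of them, disjoint from $w\cup w'$. Let $\pi$ exchange $A$ with $B$, and let $\pi'$ exchange $A'$ with $B'$. Let $m^*,v^*$ arise from $\pi\cdot m,\pi\cdot v$ by replacing $\vec a$ with $\vec a'$. Then
\[
(\vec a,m,X,\pi\cdot m,\pi\cdot v)\ \tst\ (\vec a',m',X',m^*,v^*)\ \tst\ (\vec a',m',X',\pi'\cdot m',\pi'\cdot v').
\]
The first step follows from $X\scr_S X'$, because a test can allocate $B$ and build the last two components from $B$ and the public names. For the second, renaming $v\scr_S v'$ gives $(\vec a',m^*,v^*)\tst(\vec a',\pi'\cdot m',\pi'\cdot v')$, and a test can allocate $A'$ and build $m'$ and $X'$.

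Let $\bar S:w\uplus B\leftrightarrow w'\uplus B'$ have the same links as $S$. The two monitors displayed above together detect all its private names. So the proof of (1)$\Rightarrow$(2) in Lemma~\ref{lem:three} shows that
\[
(X,\pi\cdot v)\scr_{\bar S}(X',\pi'\cdot v').
\]
The tables $(p,p')$ of $\pi,\pi'$ form a patch for $\bar S$, and so does $(m,m')$. We may therefore append both, by Lemma~\ref{lem:three}(3). A test can then apply the wrapper, so
\[
(\vec a,m,X,\swap(p,\pi\cdot v))\tst(\vec a',m',X',\swap(p',\pi'\cdot v')).
\]
Lemma~\ref{lem:swap}, used on each side, replaces the last components by $v$ and $v'$.
\end{proof}

\subsection{Choosing the span}

As in the first-order arguments of \cite{PS93,SSSW21}, the span must link all the names that can leak. Interception shows that a maximal consistent span does so at any type.

\begin{lem}[Saturation]\label{lem:sat}
Let $S:w\leftrightarrow w'$, and let $v,v'$ have names in $w\uplus B$ and $w'\uplus B'$. If $(\vec a,m,v)\tst(\vec a',m',v')$, then $v\scr_{S\oplus R}v'$ for some $R:B\leftrightarrow B'$.
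\end{lem}
\begin{proof}
Choose a maximal set $R\subseteq B\times B'$, listed as $\vec b,\vec b'$, such that
\[
Y=(\vec a,\vec b,m,v)\ \tst\ (\vec a',\vec b',m',v')=Y'.
\]
Since $\tst$ preserves and reflects equalities of names, $R$ is a partial bijection. We check condition (2) of Lemma~\ref{lem:three} for $S\oplus R$. Call the names of $w\uplus B$ on the left, and of $w'\uplus B'$ on the right, \emph{old}. Let $(c,c')$ be an observed pair in which at least one name is old. By Lemma~\ref{lem:icpt}, $(Y,c)\tst(Y',c')$.

Repeat the two runs that exhibit this pair, with entirely new choices for all the names they allocate. Let $(d,d')$ be the pair now found at the same position. Then $d=c$ exactly when $c$ is old, and $d'=c'$ exactly when $c'$ is old. The repeated runs exhibit $(d,d')$ as an observed pair of $(Y,c),(Y',c')$, so $(Y,c,d)\tst(Y',c',d')$. Hence both $c$ and $c'$ are old.

The monitor shows that neither is private in $S$. Suppose $(c,c')\notin S\oplus R$. Comparison with the linked names shows that neither is linked, so $(c,c')\in B\times B'$. But then $(Y,c)\tst(Y',c')$ contradicts the maximality of $R$.
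\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
At every type and every span, $v\lr_S v'$ if and only if $v\scr_S v'$. For all programs $\Gamma\vdash e,e':\tau$,
\[
e\lesssim e'\iff e\lr e'.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}(1), the first statement only requires that $f\scr_S f'$ imply $f\lr_S f'$ at function types. We use induction on the type.

Let $S_1\geq S$, with links $\vec a_1,\vec a_1'$ and monitor $(m_1,m_1')$, and let $u\lr_{S_1}u'$. Lemma~\ref{lem:basic} gives $f\scr_{S_1}f'$ and $u\scr_{S_1}u'$. By Lemma~\ref{lem:share},
\[
(\vec a_1,m_1,f,u)\tst(\vec a_1',m_1',f',u').
\]
In particular $\Tr(f\,u)\subseteq\Tr(f'\,u')$. Suppose $f\,u$ returns $(B)\,z$ after a trace $t$. By Lemma~\ref{lem:eval}, $f'\,u'$ returns some $(B')\,z'$ after $t$, with $(\vec a_1,m_1,z)\tst(\vec a_1',m_1',z')$. Lemma~\ref{lem:sat} provides $R$ with $z\scr_{S_1\oplus R}z'$. By induction, $z\lr_{S_1\oplus R}z'$.

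Now let $e\lesssim e'$, so that $\hat e\tst\hat e'$. For the span between empty worlds, condition (2) of Lemma~\ref{lem:three} is vacuous. So $\hat e\scr_\emptyset\hat e'$, and hence $\hat e\lr_\emptyset\hat e'$. Applying both sides to related values gives $e\lr e'$. The converse is Lemma~\ref{lem:fund}.
\end{proof}

\subsection{Transitivity and least spans}

One benefit of proof relevance in \cite{BHN18} is that the resulting relation is transitive. In our setting the ordinary relation already has this property, and its witnesses can be chosen canonically.

\begin{cor}\leavevmode
\begin{enumerate}
\item If $v\lr_S v'$ and $v'\lr_{S'}v''$, where $S:w\leftrightarrow w'$ and $S':w'\leftrightarrow w''$, then $v\lr_{S;S'}v''$ for the relational composite $S;S'$.
\item If some span $S:w\leftrightarrow w'$ relates $v$ to $v'$, then there is a least such span under inclusion.
\end{enumerate}
\end{cor}
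\begin{proof}
We work with $\scr$ and condition (2) of Lemma~\ref{lem:three}.

(1) List the linked triples as $\vec a,\vec a',\vec a''$. Then $(\vec a,v)\tst(\vec a',v')\tst(\vec a'',v'')$. By Lemma~\ref{lem:icpt}, an observed pair $(c,c'')$ of the outer tuples factors into observed pairs $(c,c')$ and $(c',c'')$. If $c\in w$ then $(c,c')\in S$, so $c'\in w'$ and $(c',c'')\in S'$. The case $c''\in w''$ is symmetric.

(2) Let $S_0$ consist of the observed pairs of $v,v'$ that lie in $w\times w'$. Every span relating $v$ to $v'$ contains $S_0$. In particular, the links of $S_0$ may be appended to $v\tst v'$. Let $(c,c')$ be observed by a probing test $D$ that is given these links, with $c\in w$ or $c'\in w'$. Then $(c,c')\in S\subseteq w\times w'$. Nest the construction $C^D$ of Lemma~\ref{lem:icpt}, once for each pair in $S_0$. This gives a probing test on $v,v'$ alone which, on suitable replies, acquires all those pairs and continues as $D$. Hence $(c,c')\in S_0$, and $v\scr_{S_0}v'$.
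\end{proof}

\subsection{Two examples}

\begin{exa}\label{ex:twice}
Contexts with $\io$ cannot remember names. For $g:\Name\to\Int$, the programs
\[
\letin{x}{\New}(g\,x;\ g\,x)\qquad\text{and}\qquad\letin{x}{\New}\letin{y}{\New}(g\,x;\ g\,y)
\]
are equivalent. Indeed, let $g\lr_S g'$ and let $a,a',b'$ be fresh. Linking $a$ to $a'$ relates the first calls, and linking $a$ to $b'$ relates the second calls. At result type $\Int$ the relation does not depend on the span, so the programs are related. The other direction is the same. A context that could store a name would separate them.
\end{exa}

\begin{exa}\label{ex:pure}
Without $\io$, Theorem~\ref{thm:complete} fails, by a variant of (Sym). For $k:\Name\to\Int$ put
\[
y_{ab}=\fun{k}\ite{k\,a=k\,b}{\Omega}{0}.
\]
Integer computations without $\io$ commute, so $y_{ab}$ and $y_{ba}$ are interchangeable in contexts without $\io$. When such a context first calls $y_{ab}$, the argument is $K(y_{ab})$ for some $K$ not mentioning $a$ or $b$. Exchanging $a$ and $b$ shows that this argument behaves alike on both names, so the call diverges. Thus allocating $a,b$ and returning $y_{ab}$ is equivalent to $\fun{k}\Omega$ in these contexts. But the latter allocates nothing, so any span leaves $a$ private. It then relates $\fun{x}\ite{x=a}{1}{0}$ to $\fun{x}0$, and $y_{ab}$ returns on the former.
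\end{exa}

\section{A Fully Abstract Parametric Model}\label{sec:model}

In Definition~\ref{def:lr}, arguments range over terms. In a denotational model they range over all elements of a domain, including undefinable ones. We now give observations for which this version of the relation is exact.

Replace $\io$ by countably many operations $\op:\gamma\to\delta$ for each pair of ground types $\gamma,\delta$. Both programs and contexts may use them.

\subsection{Domains and observations}

An \emph{FM-cpo} is a nominal set with an equivariant partial order in which finitely supported $\omega$-chains have suprema. We use the following standard facts \cite{SP05,Pit13}. FM-cpos are closed under finite products, countable sums, lifting, the space $D\Rightarrow E$ of finitely supported continuous functions, and name abstraction $[\mathbb A]D$. These constructions are locally continuous, and the resulting equations for pointed domains have minimal invariant solutions. Define
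\[
TD\;\cong\;\Bigl(D+[\mathbb A]TD+\textstyle\sum_{\op:\gamma\to\delta}\sem\gamma\times(\sem\delta\Rightarrow TD)\Bigr)_\bot,
\]
where ground types denote the discrete sets $\mathbb Z$, $\mathbb B$ and $\mathbb A$. Write the non-bottom elements as $\ret\,d$, $\nw\,a.c$ and $\op(u,k)$. This is the free monad on allocation and the operations: $c\bind\kappa$ replaces each leaf $\ret\,d$ of $c$ by $\kappa\,d$, avoiding capture. Put $\sem{\sigma\to\tau}=\sem\sigma\Rightarrow T\sem\tau$, and interpret terms in the usual monadic way, with least fixed points for recursion. Following \cite{BHN18}, we impose no equations on allocation in the domains themselves.

For $c$ supported by $w$, write $c\Downarrow(B)\,r$ if $c=\nw\,b_1\cdots\nw\,b_n.r$, where $B$ consists of the distinct names $b_i\notin w$ and the \emph{head} $r$ has the form $\ret\,d$ or $\op(u,k)$. We abbreviate this prefix to $\nw\,B$.

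As in \cite{BHN18}, observations are defined on the raw semantics. An observer's \emph{state} is a list of names and of \emph{resumptions} $k\in\sem\delta\Rightarrow T\sem\Int$. It has three moves.
\begin{itemize}
\item Append a fresh name to the list.
\item Compare two listed names, and see the result.
\item Apply a listed resumption to an integer, a boolean or a listed name. This succeeds if the result has a head, whose allocated names are chosen fresh. For a head $\ret\,n$ the observer sees $n$. For a head $\op(u,k)$ it sees $\op$ and appends $k$; it appends $u$ if $u$ is a name, and sees $u$ otherwise.
\end{itemize}
Resumptions stay on the list and can be reused, as in an effect handler \cite{PP13}. A \emph{dialogue} is a finite sequence of successful moves, referring to list positions, together with what was seen. The dialogues of $c\in T\sem\Int$ are those from the state containing only $\lambda z.c$.

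\begin{defi}
Put $e\lesssim^+e'$ if, for all closing contexts $\mathcal C$ of type $\Int$, every dialogue of $\sem{\mathcal C[e]}$ is a dialogue of $\sem{\mathcal C[e']}$.
\end{defi}

\subsection{Parametricity}

\begin{defi}
For $S:w\leftrightarrow w'$, relate elements supported by $w$ to elements supported by $w'$. The clauses at ground and function types are those of Definition~\ref{def:lr}, with arguments ranging over all elements. On $T\sem\tau$, take the greatest family with the following property. If $c\lr^T_S c'$ and $c\Downarrow(B)\,r$, then $c'\Downarrow(B')\,r'$ and there is $R:B\leftrightarrow B'$ such that either
\begin{itemize}
\item $r=\ret\,d$ and $r'=\ret\,d'$ with $d\lr_{S\oplus R}d'$; or
\item $r=\op(u,k)$ and $r'=\op(u',k')$ with $u\lr_{S\oplus R}u'$, and $k\,z\lr^T_{S_1}k'\,z'$ whenever $S_1\geq S\oplus R$ and $z\lr_{S_1}z'$.
\end{itemize}
Write $\sem e\lr\sem{e'}$ if related environments give related computations at every span.
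\end{defi}

\begin{lem}\label{lem:par}
These relations are preserved by renaming, by extension of spans, and by suprema of $w$-supported chains on the left. If $c\lr^T_{S\oplus R}c'$ with $R:B\leftrightarrow B'$, then $\nw\,B.c\lr^T_S\nw\,B'.c'$. The relations are preserved by $\bind$ and by the interpretation of every term constructor.
\end{lem}
\begin{proof}
Renaming and extension follow by induction on types and coinduction, choosing allocated names outside the larger worlds. For $\nw$, adjoin $R$ to the span given for the heads. The case of $\bind$ is a coinduction, using the statement about $\nw$ when the first computation reaches a leaf.

If $\bigsqcup_i c_i\Downarrow(B)\,r$, then $c_i\Downarrow(B)\,r_i$ for large $i$, with $r=\bigsqcup_i r_i$. Infinitely many $i$ share the same span $R$, and we pass to that subchain. For a head $\ret$ we use induction on types, and for a head $\op$ we use coinduction. Since $\bot$ is related to every computation, recursion follows by fixed-point induction on the left. The other constructors are immediate.
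\end{proof}

\begin{lem}\label{lem:ground}
Let $c,c'\in T\sem\Int$ have empty support. Then $c\lr^T_\emptyset c'$ if and only if every dialogue of $c$ is one of $c'$.
\end{lem}
\begin{proof}
From left to right, maintain a span that links corresponding listed names and relates corresponding resumptions. Each move preserves this invariant and shows the same thing on both sides.

For the converse, let $Q_S(k,k')$ mean the following, for $S:w\leftrightarrow w'$ with links $\vec a,\vec a'$ and resumptions supported by $w,w'$.
\begin{enumerate}
\item Every dialogue from $(\vec a,k)$ is one from $(\vec a',k')$.
\item If such a dialogue, with fresh names chosen outside $w$ and $w'$, lists $n$ and $n'$ at the same position, and $n\in w$ or $n'\in w'$, then $(n,n')\in S$.
\end{enumerate}
We have $Q_\emptyset(\lambda z.c,\lambda z.c')$. Extension of spans preserves $Q$: the observer can generate the new linked names itself, and the new private names never appear. It suffices to show that the pairs $(k\,z,k'\,z')$ with $Q_S(k,k')$ and $z\lr_S z'$ satisfy the coinductive clause.

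Let $k\,z\Downarrow(B)\,r$. By (1), $k'\,z'\Downarrow(B')\,r'$, and the observer sees the same in both heads. For leaves we are done. Otherwise $r=\op(u,l)$ and $r'=\op(u',l')$. Let $s,s'$ be the states after this move. By determinism, every dialogue from $s$ is one from $s'$.

Let $R$ consist of all pairs in $B\times B'$ that some dialogue from $s,s'$ lists at a common position. Since resumptions are reusable, such dialogues can be played one after another. So a single dialogue $d_0$ lists all of $R$, and comparisons show that $R$ is a partial bijection.

Suppose a dialogue from $s,s'$ lists $(n,n')$. Play it twice and compare the two names so obtained. They are equal on the left iff $n\in w\uplus B$, and on the right iff $n'\in w'\uplus B'$. These two conditions are therefore equivalent. When they hold, $(n,n')\in S\oplus R$, by (2) and the definition of $R$. In particular $u\lr_{S\oplus R}u'$. Finally, any dialogue from the links of $S\oplus R$ and the resumptions $l,l'$ can be played from $s,s'$ after $d_0$. Hence $Q_{S\oplus R}(l,l')$.
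\end{proof}

\subsection{Encoding and interpreting programs}

We reduce all types to Lemma~\ref{lem:ground}. A context describes a program to the observer, and a parametric map recovers the denotation from that description. The technique is normalization by evaluation \cite{BS91,Fil01}. The descriptions are essentially the trees of \cite{Las05,HJP23}.

Given two programs, reserve operations that neither of them uses:
\[
\mathsf{out}_\gamma:\gamma\to\Int,\qquad\mathsf{in}_\gamma:\Int\to\gamma,\qquad\mathsf{call}:\Int\to\Bool.
\]
The observer refers to its own functions by integers. So put $|\gamma|=\gamma$ and $|\sigma\to\tau|=\Int$. Define computations $\enc_\tau(x)$ for $x:\tau$, and values $\dec_\tau(m):\tau$ for $m:|\tau|$, by
\begin{align*}
\enc_\gamma(x)&=\mathsf{out}_\gamma\,x;\ \Omega\\
\enc_{\sigma\to\tau}(f)&=\letin{m}{\mathsf{in}_{|\sigma|}\,0}\letin{y}{f\,\dec_\sigma(m)}\enc_\tau(y)\\
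\dec_\gamma(m)&=m\\
\dec_{\sigma\to\tau}(i)&=\fun{x}\ite{\mathsf{call}\,i}{\enc_\sigma(x)}{\letin{m}{\mathsf{in}_{|\tau|}\,0}\dec_\tau(m)}.
\end{align*}
We use the same notation for their denotations. As $\enc(x)$ ends in $\Omega$, it can be given any result type, and $\enc(x)\bind\kappa=\enc(x)$.

Let $\rho$ range over finite lists of semantic values tagged with their types, and write $\rho x$ for $\rho$ extended by $x$. Let $\code{x}_\rho$ be $x$ if $x$ is ground, and the last position of $\rho x$ otherwise. For $t\in T\sem\Int$, define $\run_\tau(\rho,t)\in T\sem\tau$ as the least solution of
\begin{align*}
\run_\tau(\rho,\nw\,a.t)&=\nw\,a.\run_\tau(\rho,t)&&(a\text{ fresh for }\rho)\\
\run_\tau(\rho,\op(u,k))&=\op(u,\lambda z.\run_\tau(\rho,k\,z))&&(\op\text{ unreserved})\\
\run_\gamma(\rho,\mathsf{out}_\gamma(u,k))&=\ret\,u\\
\run_{\sigma\to\tau}(\rho,\mathsf{in}_{|\sigma|}(u,k))&=\ret\,(\lambda x.\run_\tau(\rho x,k\,\code{x}_\rho))\\
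\run_\tau(\rho,\mathsf{call}(i,k))&=\run_\sigma(\rho,k\,\kw{true})\bind\lambda x.\ \rho_i\,x\bind\lambda y.&&(\rho_i:\sigma\to\sigma')\\
&\qquad\run_{\sigma'\to\tau}(\rho,k\,\kw{false})\bind\lambda g.\ g\,y,
\end{align*}
with value $\bot$ in all other cases.

\begin{lem}\label{lem:runpar}
If $\rho\lr_S\rho'$ componentwise and $t\lr^T_S t'$, then $\run_\tau(\rho,t)\lr^T_S\run_\tau(\rho',t')$.
\end{lem}
\begin{proof}
Write $\run=\bigsqcup_n\run^n$, where $\run^0=\bot$, and $\run^{n+1}$ passes through all leading allocations and then uses $\run^n$ in the remaining clauses. By Lemma~\ref{lem:par} it suffices to treat $\run^n$ on the left, by induction on $n$.

If $t$ has no head, neither has the left side, and there is nothing to prove. Otherwise $t$ and $t'$ have heads related at some $S\oplus R$. The same clause applies to both, since related integers are equal. Related arguments $x,x'$ have related codes. So the induction hypothesis and preservation of $\bind$ relate the two right-hand sides at $S\oplus R$. Lemma~\ref{lem:par} then restores the leading allocations.
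\end{proof}

\begin{lem}\label{lem:runenc}
If $v:\tau$ is a closed name-free value using no reserved operation, then $\run_\tau(\varepsilon,\sem{\enc_\tau(v)})=\ret\,\sem v$, where $\varepsilon$ is the empty list.
\end{lem}
\begin{proof}
Write $\rho'\geq\rho$ for extension of lists. We define relations $\lhd_\rho$ on $\sem\sigma$ and $\lhd^T_\rho$ on $T\sem\sigma$.
\begin{itemize}
\item At ground types, $\lhd_\rho$ is equality.
\item $f\lhd_\rho\bar f$ iff $f\,x\lhd^T_{\rho'}\bar f\,\bar x$ whenever $\rho'\geq\rho$ and $x\lhd_{\rho'}\bar x$.
\item Maps $\kappa\in\sem\sigma\Rightarrow T\sem\Int$ and $\bar\kappa\in\sem\sigma\Rightarrow T\sem\tau$, for any $\tau$, \emph{agree at} $\rho$ iff $\run_\tau(\rho',\kappa\,x)=\bar\kappa\,\bar x$ whenever $\rho'\geq\rho$ and $x\lhd_{\rho'}\bar x$.
\item $c\lhd^T_\rho\bar c$ iff $\run_\tau(\rho',c\bind\kappa)=\bar c\bind\bar\kappa$ whenever $\rho'\geq\rho$ and $\kappa,\bar\kappa$ agree at $\rho'$.
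\end{itemize}
All these are monotone in $\rho$. The relations are preserved by $\ret$ and $\bind$, by the monad laws. They are preserved by allocation and by unreserved operations, by the first two clauses for $\run$. They relate $\bot$ to $\bot$, and are closed under suprema of finitely supported chains of pairs, because $\run$ is strict and continuous. Induction on terms therefore gives $\sem v\lhd_\varepsilon\sem v$.

The lemma now follows from the first of two claims, proved together by induction on $\sigma$:
\begin{enumerate}
\item[(a)] if $x\lhd_\rho\bar x$, then $\run_\sigma(\rho,\enc_\sigma(x))=\ret\,\bar x$;
\item[(b)] $\dec_\sigma(\code{\bar x}_\rho)\lhd_{\rho\bar x}\bar x$ for \emph{every} $\bar x\in\sem\sigma$.
\end{enumerate}
Both are immediate at ground types. Consider $\sigma\to\sigma'$.

For (a), let $f\lhd_\rho\bar f$. Then $\run(\rho,\enc(f))$ returns the function
\[
\lambda\bar x.\ \run_{\sigma'}\bigl(\rho\bar x,\ f\,\dec_\sigma(\code{\bar x}_\rho)\bind\enc_{\sigma'}\bigr).
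\]
By (b) at $\sigma$, the call of $f$ is related to $\bar f\,\bar x$. By (a) at $\sigma'$, the maps $\enc_{\sigma'}$ and $\ret$ agree. So this function is $\lambda\bar x.\,\bar f\,\bar x\bind\ret$, which is $\bar f$.

For (b), let $i=\code{\bar f}_\rho$. By monotonicity it suffices to consider $\rho'\geq\rho\bar f$, arguments $x\lhd_{\rho'}\bar x$, and maps $\kappa,\bar\kappa$ agreeing at $\rho'$. We have $\dec(i)\,x\bind\kappa=\mathsf{call}(i,k)$, where
\[
k\,\kw{true}=\enc_\sigma(x),\qquad k\,\kw{false}=\mathsf{in}_{|\sigma'|}(0,\lambda m.\,\kappa\,\dec_{\sigma'}(m)).
\]
By (a) at $\sigma$, the first branch runs to $\ret\,\bar x$. By (b) at $\sigma'$ and agreement, the second runs to $\ret\,\bar\kappa$. The clause for $\mathsf{call}$ therefore yields $\bar f\,\bar x\bind\bar\kappa$, as required.
\end{proof}

Claim (b) is what deals with undefinable elements. Each of them is represented by a definable stub, which the interpreter later replaces.

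\subsection{Full abstraction}

\begin{thm}[Full abstraction]\label{thm:fa}
For all programs $\Gamma\vdash e,e':\tau$, we have $e\lesssim^+e'$ if and only if $\sem e\lr\sem{e'}$.
\end{thm}
\begin{proof}
If $\sem e\lr\sem{e'}$, then Lemma~\ref{lem:par} relates $\sem{\mathcal C[e]}$ to $\sem{\mathcal C[e']}$, and Lemma~\ref{lem:ground} gives inclusion of dialogues.

Conversely, let $e\lesssim^+e'$. Reserve operations unused by $e$ and $e'$. Lemma~\ref{lem:ground}, applied to the encoding context, gives
\[
\sem{\enc(\hat e)}\lr^T_\emptyset\sem{\enc(\hat e')}.\tag{$*$}
\]
By Lemmas~\ref{lem:runpar} and~\ref{lem:runenc}, $(*)$ implies $\ret\,\sem{\hat e}\lr^T_\emptyset\ret\,\sem{\hat e'}$, and so $\sem{\hat e}\lr_\emptyset\sem{\hat e'}$. Applying these functions to related arguments gives $\sem e\lr\sem{e'}$.
\end{proof}

Call a program \emph{finitary} if it does not involve the type $\Int$ and uses no recursion other than $\Omega$. The following is the analogue of the theorem of \cite{HJP23}, for programs that may perform the same effects as their contexts.

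\begin{cor}
The relation $\lesssim^+$ is decidable for finitary programs of all types.
\end{cor}
\begin{proof}
The preceding proof shows that $e\lesssim^+e'$ is equivalent to $(*)$. In $\enc(\hat e)$, an integer reply is never inspected: it is discarded or passed to $\mathsf{call}$. Execute this term symbolically, stopping at $\Omega$. Take each integer reply to be a new symbol, and each name reply to be an existing name or one fresh name. The resulting tree is finitely branching. Its branches are finite, by the usual reducibility argument for simply typed terms without recursion. So it is finite and computable, and likewise for $e'$.

Now check $(*)$ by recursion on the left tree, trying each of the finitely many spans $R$ at each head. By renaming and monotonicity, the only name replies to consider are the linked pairs and one fresh linked pair. Integers enter the check only through the requirement that two outputs be equal. Success with distinct symbols therefore implies success with all integers, and failure is reproduced by distinct non-zero integers.
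\end{proof}

\section{Discussion}

We have shown that a finite partial bijection is a complete invariant for generated names at every type, in the presence of recursion, once programs can perform integer input and output. Equations such as (Sym) do not expose a weakness of spans that persists in interactive programs. They hold because an effect-free context cannot single out one call of its callback and report what happens there. With operations that carry names and can be resumed, the same spans give a fully abstract direct-style model.

The results have limits. Both contextual preorders are finer than the effect-free one; for instance, calls to unknown functions no longer commute. They also differ from each other, since the observers of Section~\ref{sec:model} separate the programs of Example~\ref{ex:twice}. Theorem~\ref{thm:complete} quantifies over related arguments and does not give a decision procedure. We have not constructed a comparably simple fully abstract domain model for the language of Section~\ref{sec:lang}. It would also be interesting to know whether interception gives completeness of simulation relations for abstract types, where the hidden values have more structure than names.

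\end{document}
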